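\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ft}{\mathcal F}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\Du}{\mathcal D}
\newcommand{\Lb}{\mathcal L}
\newcommand{\Hs}{\mathcal H^s}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathsf m}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The Kawahara equation on the half-line]{A short proof of local
well-posedness for the Kawahara equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

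\begin{abstract}
Cavalcante and Kwak showed that the initial-boundary value problems for the
Kawahara equation on the right and left half-lines are locally well-posed in
$H^s$ for $-\frac74<s<\frac52$, $s\ne\frac12,\frac32$. We give a short,
self-contained proof. After division of the unknown by $e^t$, the Duhamel
operator is a Fourier multiplier, and the boundary forcing operator is computed
by partial fractions. The nonlinearity is controlled by one bilinear estimate,
proved without dyadic decomposition and without a low frequency correction.
Uniqueness is obtained among all distributional solutions in the solution class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:K}
\pt u-\px^5u+\px(u^2)=0,
\end{equation}
which goes back to Kawahara \cite{Kaw} and models long waves in media where
fifth-order dispersion is dominant.

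\subsection{Well-posedness results on $\R$}
Using Bourgain's spaces \cite{Bou}, Chen, Li, Miao and Wu \cite{CLMW} and Jia
and Huo \cite{JH} solved the Cauchy problem for \eqref{eq:K} locally in $H^s(\R)$
for $s>-\frac74$. With modified spaces, Chen and Guo \cite{CG} reached
$s=-\frac74$, and Kato \cite{Kato} reached $s=-2$ and proved ill-posedness below
that value. We use none of these results.

\subsection{The models on the half-lines and main results}
Let $\Omega=\R^+$ and $n=2$, or $\Omega=\R^-$ and $n=3$. In the symbols $\pm$ and
$\mp$, the upper sign refers to $\R^+$. With $Q_T=(0,T)\times\Omega$, the
initial-boundary value problem (IBVP) is
\begin{equation}\label{eq:IBVP}
\begin{cases}
\pt u-\px^5u+\px(u^2)=0, & (t,x)\in Q_T,\\
u(0,x)=u_0(x), & x\in\Omega,\\
\px^ju(t,0)=f_j(t), & t\in(0,T),\quad 0\le j<n.
\end{cases}
\end{equation}
The value of $n$ is explained by integration by parts: smooth decaying solutions
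of $\pt u=\px^5u$ obey
\begin{equation}\label{eq:energy}
\frac{d}{dt}\int_\Omega|u|^2\,dx
=\mp\Big(|u_{xx}|^2-2\re(u_{xxx}\overline{u_x})
+2\re(u_{xxxx}\overline u)\Big)\Big|_{x=0},
\end{equation}
and this is nonpositive when the first $n$ traces vanish. The regularity of the
boundary data is dictated by local smoothing \cite{KPV91}. We put
$\sigma_j=\frac{s+2-j}{5}$ and let $\Hs$ be the Hilbert space of data
$d=(u_0,f_0,\dots,f_{n-1})$ with
\begin{equation}\label{eq:data}
u_0\in H^s(\Omega),\qquad f_j\in H^{\sigma_j}(\R^+),\qquad
\px^ju_0(0)=f_j(0)\ \text{ if } s>j+\tfrac12 .
\end{equation}
Solutions are sought in the class
\begin{equation}\label{eq:class}
u\in C([0,T];H^s(\Omega)),\qquad
\px^ju\in C(\overline\Omega;H^{\sigma_j}(0,T)),\quad 0\le j<n.
\end{equation}
Here the initial and boundary conditions make sense. For $s>-2$ such a $u$ is
locally square integrable, so the equation makes sense in distributions. The
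spaces $X^{s,b}$ and $D^\alpha$ are recalled in Section \ref{sec:pre}.

\begin{theorem}\label{thm:right}
Let $\Omega=\R^+$, $n=2$ and
$s\in(-\frac74,\frac52)\setminus\{\frac12,\frac32\}$. There are
$b<\frac12<\alpha$, depending on $s$, such that for each $R>0$ the following
holds with some $T=T(s,R)\in(0,1]$.
\begin{itemize}
\item[(a)] If $\norm d_{\Hs}<R$, then \eqref{eq:IBVP} has a solution
$u\in X^{s,b}(Q_T)\cap D^\alpha(Q_T)$ satisfying \eqref{eq:class}.
\item[(b)] It is the only solution in $X^{s,b}(Q_T)$ satisfying
\eqref{eq:class}. The same is true on every shorter time interval.
\item[(c)] The map $d\mapsto u$ is analytic from the ball $\norm d_{\Hs}<R$ into
each of the spaces in {\rm(a)} and \eqref{eq:class}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:left}
Theorem \ref{thm:right} also holds for $\Omega=\R^-$ and $n=3$.
\end{theorem}

These are Theorems 1.1 and 1.2 of Cavalcante and Kwak \cite{CKw}, where
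$f_0,f_1,f_2$ are called $f,g,h$. Their proof adapts the boundary forcing method
of Colliander and Kenig \cite{CK} and Holmer \cite{Hol}. Himonas and Yan
\cite{HY} later treated the right half-line by the Fokas transform, for every odd
order of dispersion (and up to $s=3$ for \eqref{eq:K}). Gallego and Kwak
\cite{GK} extended that approach to Robin conditions. A third method, based on
the Laplace transform, is due to Bona, Sun and Zhang \cite{BSZ}; see also
\cite{CT}, and \cite{Cav} for the KdV equation at $s=-\frac34$.

\begin{remark}
The contraction argument of \cite{CKw} gives uniqueness of the fixed point of an
integral equation on the whole line. Part (b) compares arbitrary solutions on
$Q_T$, and it does not assume that they belong to $D^\alpha$. We allow complex
data; by (b), real data give real solutions.
\end{remark}

Our contribution is the proof. It rests on three simplifications.

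\emph{The Duhamel operator.} We write $u=e^tv$, as is customary for hyperbolic
boundary problems \cite{Kre} (see \cite{Aud} for dispersive ones). The linear
operator then has the nonvanishing symbol $1+i(\tau-\xi^5)$, and its forward
solution operator is division by this symbol. The time trace estimate, which takes
several pages in \cite{CKw}, becomes one application of the Cauchy--Schwarz
inequality.

\emph{The boundary forcing.} We keep Holmer's sources, which are powers of $x$
of order $\lambda$ placed outside $\Omega$, but we take $\lambda$ on the line
$\re\lambda=s-2$. Their amplitudes are then plain $L^2$ functions of time.
Partial fractions identify the resulting solution with a sum of the decaying
modes used in \cite{BSZ,Cav}, and the boundary system factors into Vandermonde
matrices. No oscillatory integral, Mellin transform or contour deformation is
needed, and the two half-lines are handled together.

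\emph{The bilinear estimate.} The papers \cite{CKw,HY} prove one bilinear estimate
in $X^{s,-b}$, with a low frequency correction, and another in a temporal space
$Y^{s,-b}$. We prove a single estimate that contains both and needs no
correction. The method is the Cauchy--Schwarz argument of Kenig, Ponce and Vega
\cite{KPV96}, in the multiplier language of Tao \cite{Tao}; compare \cite{COS}.
Lemma \ref{lem:mult} is an undecomposed form of the block estimates in
\cite{CLMW,CG}, and we prove it directly.

Apart from basic Fourier analysis, we quote only the textbook facts in Lemma
\ref{lem:cut} and formula \eqref{eq:laplace}.

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes the spaces and parameters. The boundary forcing
operator is computed in Section \ref{sec:forcing}, and the linear problem is
solved in Section \ref{sec:energy}. Section \ref{sec:bilinear} contains the
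bilinear estimate. Both theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Fix $s$ as in the theorems. Choose $\theta\in[\frac25,\frac12)$ so close to
$\frac12$ that
\begin{equation}\label{eq:par}
-r\le s\le5\theta,\qquad\text{where}\quad
r=\tfrac12(1+5\theta)\in[\tfrac32,\tfrac74).
\end{equation}
Put $a=\frac{2+\theta}{5}<\frac12$ and $\alpha=1-a$, and fix
$b\in(a,\frac12)$. Implicit constants may depend on these parameters. We write
$\bra\xi=(1+\xi^2)^{1/2}$, and we call a distribution \emph{causal} if it is
supported in $\{t\ge0\}$. Fourier transforms have kernels $e^{-it\tau}$ and
$e^{-ix\xi}$, and $\wt v$ is the transform in both variables.

\subsection{Sobolev spaces on the half line}
A space on an interval, or on $Q_T$, consists of the restrictions of elements of
the corresponding space on $\R$, or on $\R^2$, and has the quotient norm. In
Sobolev spaces, the extension of least norm depends linearly on the function.
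The next lemma is in \cite[Chapter 1, Section 11]{LM}; negative exponents follow
by duality.

\begin{lemma}\label{lem:cut}
{\rm(a)} If $|\sigma|<\frac12$, then
$\norm{\one_Ih}_{H^\sigma(\R)}\lesssim\norm h_{H^\sigma(\R)}$ uniformly over all
intervals $I\subset\R$, and $C_c^\infty(0,T)$ is dense in $H^\sigma(0,T)$.

{\rm(b)} If $\frac12<\sigma<1$ and $h(0)=0$, then
$\norm{\one_{\R^+}h}_{H^\sigma(\R)}\lesssim\norm h_{H^\sigma(\R)}$.
\end{lemma}

Note that $-\frac25<\sigma_j<1$ and $\sigma_j\neq\frac12$, and that
$\sigma_j>\frac12$ exactly when $s>j+\frac12$.

\subsection{Solution spaces}
We use the three weights
\[
N=\bra\xi,\qquad \Lambda=\bra\tau^{1/5},\qquad L=\bra{\tau-\xi^5},
\]
and define
\begin{gather*}
\norm v_{X^{s,\beta}}=\norm{N^sL^\beta\wt v}_{L^2},\qquad
\norm v_{D^\alpha}=\norm{\one_{|\xi|\le1}\bra\tau^\alpha\wt v}_{L^2},\\
\norm v_{W^\beta}=\norm{\max(N^s,\Lambda^s)L^\beta\wt v}_{L^2}.
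\end{gather*}
Thus $W^\beta$ is the space $X^{s,\beta}\cap Y^{s,\beta}$ of \cite{CKw}, modelled
on \cite{Hol}. With $C_b$ denoting bounded continuous functions, our solution
space is the Banach space
\[
Z=\big\{v\in X^{s,b}\cap D^\alpha\cap C_b(\R_t;H^s(\R)):\
\px^jv\in C_b(\overline\Omega;H^{\sigma_j}(\R_t)),\ 0\le j<n\big\}.
\]
Since
\begin{equation}\label{eq:conj}
\norm v_{X^{s,\beta}}^2\sim\int N^{2s}
\norm{e^{-it\xi^5}\ft_xv(t,\xi)}_{H^\beta_t}^2\,d\xi,
\end{equation}
multiplication by a function in $C_c^\infty(\R_t)$ is bounded on $X^{s,\beta}$,
and likewise on $Z$.

\begin{lemma}\label{lem:time}
For every interval $I\subset[0,1]$ we have
$\norm{e^t\one_Iv}_{X^{s,a}}\lesssim|I|^{b-a}\norm v_{X^{s,b}}$.
\end{lemma}

\begin{proof}
The H\"older and Sobolev inequalities give
$\norm{\one_Ih}_{L^2}\lesssim|I|^b\norm h_{H^b}$. Interpolation with Lemma
\ref{lem:cut}(a) gives $\norm{\one_Ih}_{H^a}\lesssim|I|^{b-a}\norm h_{H^b}$. Now
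use \eqref{eq:conj}. On $I$, the factor $e^t$ agrees with a fixed function in
$C_c^\infty(\R)$.
\end{proof}

\begin{lemma}\label{lem:int}
If $\beta>\frac12$, then
$\sup_\tau\int_\R(|\xi|+\Lambda)^4L^{-2\beta}\,d\xi<\infty$.
\end{lemma}

\begin{proof}
Where $|\xi|\ge\Lambda/2$, change variables to $\xi^5$. Where $|\xi|<\Lambda/2$
we have $L\ge\Lambda^5/2$, so this part contributes $O(\Lambda^{5-10\beta})$.
\end{proof}

\subsection{Riemann--Liouville kernels}
Complex powers are taken with the principal branch. Let
$\chi_\lambda(x)=x_+^{\lambda-1}/\Gamma(\lambda)$ for $\re\lambda>0$, and extend
the definition to all $\lambda\in\mathbb C$ by $\chi_\lambda=\chi_{\lambda+1}'$.
These tempered distributions are supported in $[0,\infty)$, and
\begin{equation}\label{eq:laplace}
\bra{\chi_\lambda,e^{-zx}}=z^{-\lambda}\quad(\re z>0),\qquad\quad
\wh\chi_\lambda(\xi)=(i\xi)^{-\lambda}\quad(\re\lambda<1);
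\end{equation}
see \cite[Sections 3.2 and 7.1]{Hor}. Set
\[
\rho=\rho(\tau)=(1+i\tau)^{1/5},\qquad\text{so that}\quad
|\rho|=\Lambda,\quad|\arg\rho|<\tfrac\pi{10}.
\]
For $\mu\in\mathbb C$ we have $|\rho^\mu|\sim_\mu\Lambda^{\re\mu}$. By
\eqref{eq:laplace}, the Fourier multiplier $\rho^\mu$ is convolution with
$e^{-t}\chi_{-\mu/5}(t)$, so it preserves causality.

\section{Duhamel boundary forcing operator}\label{sec:forcing}

Let $P=\pt+1-\px^5$. Its symbol $1+i(\tau-\xi^5)=\rho^5-(i\xi)^5$ has modulus
$L$. We denote the inverse multiplier by $\Du$, so that
\begin{equation}\label{eq:D}
\wt{\Du F}=\frac{\wt F}{1+i(\tau-\xi^5)},\qquad
\Du F(t)=\int_0^\infty e^{-t'}e^{t'\px^5}F(t-t')\,dt'.
\end{equation}
The second formula shows that $\Du$ preserves causality.

\subsection{The operators $\Lb^\lambda$}
For $\re\lambda=s-2$ put $\phi_\lambda(x)=\chi_\lambda(\mp x)$. This distribution
vanishes on $\Omega$, and $|\wh\phi_\lambda(\xi)|\sim_\lambda|\xi|^{2-s}$. As
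$s<\frac52$, it belongs to $H^{s-3}(\R)$. For $\gamma\in L^2(\R)$ define
\[
\Lb^\lambda\gamma=\Du\big[\gamma(t)\phi_\lambda(x)\big].
\]
Then $P\Lb^\lambda\gamma=0$ in $\R\times\Omega$, and $\Lb^\lambda\gamma$ is
causal if $\gamma$ is. Let
\[
\Sigma_+=\{e^{i\pi/5},e^{-i\pi/5}\},\qquad
\Sigma_-=\{1,e^{2\pi i/5},e^{-2\pi i/5}\}.
\]
The set $\Sigma_\pm$ has $n$ elements, and $\re(\zeta\rho)>0$ for each of its
elements $\zeta$.

\begin{lemma}\label{lem:formula}
For almost every $\tau$ we have
\begin{equation}\label{eq:formula}
\ft_t\Lb^\lambda\gamma(\tau,x)=\frac15\,\rho^{-4-\lambda}\,\wh\gamma(\tau)
\sum_{\zeta\in\Sigma_\pm}\zeta^{1-\lambda}e^{-\zeta\rho|x|},\qquad x\in\Omega.
\end{equation}
Consequently $\gamma\mapsto\px^j\Lb^\lambda\gamma$ is bounded from $L^2$ to
$C_b(\overline\Omega;H^{\sigma_j}(\R_t))$.
\end{lemma}

\begin{proof}
The fifth roots of unity form the set $(-\Sigma_+)\cup\Sigma_-$. Partial
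fractions therefore give
\[
\frac1{\rho^5-(i\xi)^5}=\frac1{5\rho^4}\bigg(
\sum_{\zeta\in\Sigma_+}\frac{\zeta}{\zeta\rho+i\xi}
+\sum_{\zeta\in\Sigma_-}\frac{\zeta}{\zeta\rho-i\xi}\bigg).
\]
This is the Fourier transform of the exponentially decaying function
\[
E_\tau(x)=\frac1{5\rho^4}\sum_{\zeta\in\Sigma_\pm}\zeta\,e^{-\zeta\rho|x|},
\qquad\pm x>0.
\]
Hence $\ft_t\Lb^\lambda\gamma=\wh\gamma(\tau)\,(\phi_\lambda*E_\tau)$. If
$x\in\Omega$ and $y$ is in a neighbourhood of $[0,\infty)$, then
$x\pm y\in\Omega$ and $|x\pm y|=|x|+y$. So \eqref{eq:laplace} yields
\[
\phi_\lambda*E_\tau(x)=\bra{\chi_\lambda(y),E_\tau(x\pm y)}
=\frac1{5\rho^4}\sum_{\zeta\in\Sigma_\pm}
\zeta\,(\zeta\rho)^{-\lambda}e^{-\zeta\rho|x|},
\]
which proves \eqref{eq:formula}. The $j$-th $x$-derivative of \eqref{eq:formula}
is continuous up to $x=0$ and is $O(\Lambda^{j-2-s}|\wh\gamma|)$. The last
assertion follows by dominated convergence.
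\end{proof}

\subsection{Matching the boundary values}
Put $\lambda_k=s-2+ik$ for $0\le k<n$.

\begin{lemma}\label{lem:match}
Given causal $g_j\in H^{\sigma_j}(\R)$, $0\le j<n$, there are causal
$\gamma_k\in L^2(\R)$, depending linearly and boundedly on $(g_j)$, such that
$V=\sum_{k<n}\Lb^{\lambda_k}\gamma_k$ satisfies $\px^jV(\cdot,0)=g_j$ for
$0\le j<n$. The traces are taken from within $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:formula}, the conditions to be met are
\[
\sum_{k<n}A_{jk}\,\rho^{-4-\lambda_k}\wh\gamma_k=\rho^{-j}\wh g_j,\qquad
A_{jk}=\frac15\sum_{\zeta\in\Sigma_\pm}(\mp\zeta)^j\,\zeta^{3-s}\,
\big(e^{\arg\zeta}\big)^k .
\]
The constant matrix $A$ is the product of a Vandermonde matrix with the distinct
nodes $\mp\zeta$, an invertible diagonal matrix, and a Vandermonde matrix with the
distinct nodes $e^{\arg\zeta}$. It is thus invertible, and we set
\[
\wh\gamma_k=\sum_{j<n}(A^{-1})_{kj}\,\rho^{4+\lambda_k-j}\,\wh g_j .
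\]
These functions are causal, and they lie in $L^2$ because
$|\rho^{4+\lambda_k-j}|\sim\bra\tau^{\sigma_j}$.
\end{proof}

\section{Energy estimates}\label{sec:energy}

\begin{lemma}\label{lem:whole}
For $U\in H^s(\R)$, $F\in W^{-a}$ and $w\in W^\alpha$ we have
\[
\norm{e^{-|t|}e^{t\px^5}U}_{W^\alpha}\lesssim\norm U_{H^s},\qquad
\norm{\Du F}_{W^\alpha}=\norm F_{W^{-a}},\qquad
\norm w_Z\lesssim\norm w_{W^\alpha}.
\]
\end{lemma}

\begin{proof}
The function $e^{-|t|}e^{t\px^5}U$ has Fourier transform $2L^{-2}\wh U(\xi)$.
Peetre's inequality gives $\Lambda^s\lesssim N^sL^{|s|/5}\le N^sL^{1/2}$, and
$L^{\alpha-3/2}\in L^2_\tau$ since $\alpha<1$. This proves the first bound. The
second is \eqref{eq:D}.

For the third, $W^\alpha\subset X^{s,\alpha}\subset X^{s,b}\cap D^\alpha$. Since
$\alpha>\frac12$, we have
$\norm{N^s\wt w}_{L^2_\xi L^1_\tau}\lesssim\norm w_{X^{s,\alpha}}$, which gives
$w\in C_b(\R;H^s)$. Finally, for $j\le2$, the Cauchy--Schwarz inequality and Lemma
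\ref{lem:int} give
\[
\bra\tau^{\sigma_j}\int|\xi|^j|\wt w|\,d\xi
\le\int(|\xi|+\Lambda)^2\Lambda^s|\wt w|\,d\xi
\lesssim\norm{\Lambda^sL^\alpha\wt w}_{L^2_\xi}.
\]
Taking the $L^2_\tau$ norm, we obtain $\px^jw\in C_b(\R_x;H^{\sigma_j}_t)$. In
both cases continuity follows by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:L}
If $\re\lambda=s-2$, then
$\norm{\Lb^\lambda\gamma}_Z\lesssim_\lambda\norm\gamma_{L^2}$.
\end{lemma}

\begin{proof}
The time traces are covered by Lemma \ref{lem:formula}. The Fourier transform of
$\Lb^\lambda\gamma$ has size $|\wh\gamma(\tau)|\,|\xi|^{2-s}L^{-1}$. For
$|\xi|\le1$, the weights of $X^{s,b}$ and $D^\alpha$ are $O(L)$ and $|\xi|^{2-s}$
is square integrable. For $|\xi|>1$ we use $\int\xi^4L^{2b-2}d\xi\lesssim1$, from
Lemma \ref{lem:int}. This bounds the $X^{s,b}\cap D^\alpha$ norm.

Next, \eqref{eq:D} gives
\[
\ft_x\Lb^\lambda\gamma(t,\xi)=\wh\phi_\lambda(\xi)\,\wh{h_t}(-\xi^5),\qquad
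h_t(t')=\one_{t'>0}\,e^{-t'}\gamma(t-t').
\]
The map $t\mapsto h_t$ is continuous into $L^1\cap L^2$, with norm
$O(\norm\gamma_{L^2})$. Splitting at $|\xi|=1$ and using Plancherel's theorem in
the variable $\xi^5$, we find
\[
\int N^{2s}|\xi|^{4-2s}|\wh h(-\xi^5)|^2\,d\xi
\lesssim\norm h_{L^1}^2+\norm h_{L^2}^2 .
\]
This gives the bound in $C_b(\R;H^s)$.
\end{proof}

\begin{proposition}\label{prop:linear}
There is a bounded linear map $(d,F)\mapsto S(d,F)\in Z$, defined for $d\in\Hs$
and causal $F\in W^{-a}$, such that $v=S(d,F)$ satisfies
\[
Pv=F\ \text{ in }\R^+\times\Omega,\qquad v(0)=u_0\ \text{ in }\Omega,\qquad
\px^jv(t,0)=e^{-t}f_j(t)\ \text{ for }t>0,\ j<n.
\]
\end{proposition}

\begin{proof}
Let $U\in H^s(\R)$ and $q_j\in H^{\sigma_j}(\R)$ be the extensions of least norm
of $u_0$ and $e^{-t}f_j$. Put
\[
w=e^{-|t|}e^{t\px^5}U+\Du F,\qquad
g_j=\one_{t>0}\big(q_j-\px^jw(\cdot,0)\big).
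\]
By Lemma \ref{lem:whole}, $w\in Z$. We have $Pw=F$ for $t>0$, and $w(0)=U$ because
$\Du F$ is causal and continuous in time. If $\sigma_j>\frac12$, then
$s>j+\frac12$, so $\px^jw$ is continuous on $\R^2$, and
$q_j(0)=\px^jw(0,0)$ by \eqref{eq:data}. Lemma \ref{lem:cut} therefore gives, for
every $j<n$,
\[
\norm{g_j}_{H^{\sigma_j}}\lesssim\norm d_{\Hs}+\norm F_{W^{-a}}.
\]
Let $V$ be given by Lemma \ref{lem:match}, and set $S(d,F)=w+V$. Lemma
\ref{lem:L} bounds $V$ in $Z$. Also $V(0)=0$, since $V$ is causal and continuous
in time.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $v$ be in the class \eqref{eq:class}. If $Pv=0$ in $Q_T$, $v(0)=0$ and
$\px^jv(\cdot,0)=0$ for $j<n$, then $v=0$.
\end{lemma}

\begin{proof}
Let $z(t)=\int_0^t(t-t')^2v(t')\,dt'\in C^3([0,T];H^s(\Omega))$. Then $z(0)=0$,
and $Pz=0$ because $v(0)=0$. For $\sigma\ge s$ we have the elliptic estimate
\[
\norm h_{H^{\sigma+5}(\Omega)}\lesssim
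\norm{(1-\px^5)h}_{H^\sigma(\Omega)}+\norm h_{H^s(\Omega)}.
\]
Indeed, extend $(1-\px^5)h$ to $\R$ and divide by the symbol $1-i\xi^5$. On
$\Omega$, the result differs from $h$ by a tempered solution of $y^{(5)}=y$, and
these solutions form a finite-dimensional space of decaying exponentials. Applying
the estimate twice to $(1-\px^5)z=-\pt z$, we get
$z\in C^1([0,T];H^{s+10}(\Omega))$.

For $\varphi\in C_c^\infty(0,T)$, the function $\int_0^Tv(t')\varphi(t')\,dt'$
belongs to $C^{n-1}(\overline\Omega)$, and its derivatives of order $j<n$ vanish
at $x=0$. Since $\sigma_j>-\frac25$, these derivatives are
$O(\norm\varphi_{H^{2/5}(0,T)})$, locally uniformly on $\overline\Omega$. By Lemma
\ref{lem:cut}(a) we may pass to the limit $\varphi(t')=(t-t')_+^2$. Thus
$\px^jz(t,0)=0$ for $j<n$. Now \eqref{eq:energy}, applied to $e^tz$, gives $z=0$.
Hence $v=\frac12\pt^3z=0$.
\end{proof}

\section{Bilinear estimates}\label{sec:bilinear}

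\subsection{$L^2$ multiplier estimates}
Let $\Pi$ be the set of $(\tau_k,\xi_k)_{k=1}^3$ with $\sum\tau_k=\sum\xi_k=0$.
We write $N_k,\Lambda_k,L_k$ for the weights at $(\tau_k,\xi_k)$, and
\[
m=\min_k|\xi_k|,\qquad M=\max_k|\xi_k|,\qquad L_{\max}=\max_kL_k .
\]
A function $\mm\ge0$ on $\Pi$ is called \emph{admissible} if
\[
\int_\Pi\mm\prod_{k=1}^3|F_k(\tau_k,\xi_k)|\lesssim\prod_{k=1}^3\norm{F_k}_{L^2}.
\]
By the Cauchy--Schwarz inequality, it suffices that for one index $k$ the integral
of $\mm^2$ with $(\tau_k,\xi_k)$ held fixed is uniformly bounded.

For $\{j,k,l\}=\{1,2,3\}$ and $y=\frac12(\xi_j-\xi_l)$, define
\begin{equation}\label{eq:p}
p_k=\xi_j^5+\xi_l^5=-\xi_k\big(\tfrac1{16}\xi_k^4+\tfrac52\xi_k^2y^2+5y^4\big),
\qquad G_k=|\xi_j^4-\xi_l^4|^{1/2}+|\xi_k|^{3/4}.
\end{equation}

\begin{lemma}\label{lem:mult}
The following functions are admissible:
\begin{itemize}
\item[(a)] $|\varphi(\xi_l)|\,L_j^{-\alpha}$, for $\varphi\in L^2(\R)$ and any
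indices $j,l$, equal or not;
\item[(b)] $G_k\,(L_jL_l)^{-\alpha}$, for $\{j,k,l\}=\{1,2,3\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $(\tau_k,\xi_k)$ with $k\notin\{j,l\}$. Integrate the square in $\tau_j$
and then in $\xi_l$.

(b) Fix $(\tau_k,\xi_k)$ with $\xi_k\neq0$. We have
$(\tau_j-\xi_j^5)+(\tau_l-\xi_l^5)=-\tau_k-p_k$, so one of $L_j,L_l$ is
$\gtrsim\bra{\tau_k+p_k}$. As $2\alpha>1$, it follows that
$\int(L_jL_l)^{-2\alpha}d\tau_j\lesssim\bra{\tau_k+p_k}^{-2\alpha}$. By
\eqref{eq:p}, $p_k$ is monotone in $y$ on each side of $y=0$, and
$|\partial_yp_k|=5|\xi_j^4-\xi_l^4|\ge5|\xi_k|^3|y|$. Hence
\[
G_k^2\lesssim|\partial_yp_k|+|\xi_k|^{3/2}\,\one_{|y|\le|\xi_k|^{-3/2}},
\]
and each term contributes $O(1)$ to
$\int G_k^2\bra{\tau_k+p_k}^{-2\alpha}dy$.
\end{proof}

We need three pointwise bounds on $\Pi$. First, the identity
$\sum(\tau_k-\xi_k^5)=-\frac52\xi_1\xi_2\xi_3\sum\xi_k^2$ gives
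\begin{equation}\label{eq:res}
L_{\max}\gtrsim1+mM^4 .
\end{equation}
Second, if $L_k\sim L_{\max}$, then $(L_jL_l)^{1-2a}\lesssim L_k^{2-4a}$. Since
$\theta=5a-2$, we get
\begin{equation}\label{eq:mod}
(L_1L_2L_3)^a\gtrsim L_{\max}^\theta\,(L_jL_l)^\alpha .
\end{equation}
Third, for every $k$,
\begin{equation}\label{eq:G}
G_k\gtrsim m^{1/2}\bra m^{-5/4}M^{3/2}.
\end{equation}
To see this, note that the numbers $|\xi_1|,|\xi_2|,|\xi_3|$ are $m$, $M-m$, $M$
in some order. If $m\le M/4$, any two of them differ by at least $m$, so
$|\xi_j^4-\xi_l^4|\gtrsim mM^3$. If $m>M/4$, use $G_k\ge m^{3/4}$.

\subsection{Control of the nonlinear term}

\begin{proposition}\label{prop:bilinear}
For $v,w\in H^\infty(\R^2)$ we have
\[
\norm{\px(vw)}_{W^{-a}}\lesssim\norm v_{X^{s,a}}\norm w_{X^{s,a}}.
\]
\end{proposition}

\begin{proof}
By duality, we must show that
\[
\mm=\frac{|\xi_3|\max(N_3^s,\Lambda_3^s)}{N_1^sN_2^s\,(L_1L_2L_3)^a}
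\]
is admissible. We may divide $\Pi$ into finitely many regions and assume that on
each of them a fixed index $k$ satisfies $L_k\sim L_{\max}$. Let $j,l$ be the
other two indices. We use \eqref{eq:par}, \eqref{eq:mod} and $N_3\lesssim N_1N_2$
throughout.

\smallskip
\textbf{Case I.} \emph{$s>0$ and $|\tau_3|\ge2|\xi_3|^5$.} Here
$L_{\max}\ge L_3\sim\Lambda_3^5\gtrsim N_3^5$. Since $s\le5\theta$,
\[
\mm\lesssim\frac{N_3\,\Lambda_3^{s-5\theta}}{N_1^sN_2^s}\,L_j^{-\alpha}
\lesssim N_3^{1-5\theta}L_j^{-\alpha}\le N_3^{-1}L_j^{-\alpha},
\]
and Lemma \ref{lem:mult}(a) applies.

\smallskip
\textbf{Case II.} \emph{$s<0$, $|\xi_3|\ge1$ and
$|\tau_3|\le\frac1{32}|\xi_3|^5$.} By symmetry, assume $L_1\ge L_2$. From
\eqref{eq:p} we have $|p_3|\ge2|\tau_3|$ and $|p_3|\gtrsim|\xi_3|M^4$. Hence
\[
L_1\gtrsim|\tau_3+p_3|\gtrsim|\xi_3|M^4\ge|\xi_3|^5\sim L_3 .
\]
We may thus take $k=1$. As $1+2r-5\theta=2$,
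\[
\mm\lesssim|\xi_3|\,M^{2r}\,(|\xi_3|M^4)^{-\theta}(L_2L_3)^{-\alpha}
\le M^2(L_2L_3)^{-\alpha}.
\]
If $|\xi_3|\le M/4$, then $|\xi_2|\ge3M/4$, so $M^2\lesssim G_1$ and Lemma
\ref{lem:mult}(b) applies. Otherwise $M^2L_3^{-\alpha}\lesssim N_3^{2-5\alpha}$,
which is in $L^2_{\xi_3}$, and Lemma \ref{lem:mult}(a) applies.

\smallskip
\textbf{Case III.} \emph{The remaining region.} Here $\Lambda_3^s\lesssim N_3^s$.
Since $s\ge-r$,
\begin{equation}\label{eq:III}
\mm\lesssim|\xi_3|\Big(\frac{N_1N_2}{N_3}\Big)^r
L_{\max}^{-\theta}(L_jL_l)^{-\alpha}.
\end{equation}

\textbf{Case III-a.} \emph{$|\xi_1|\le1$ or $|\xi_2|\le1$,} say the former. Then
$N_1N_2\sim N_3$. Moreover $|\xi_1|\xi_3^4\lesssim L_{\max}$: this is trivial if
$|\xi_3|\le2$, and otherwise it follows from \eqref{eq:res} with $m=|\xi_1|$. As
$\theta\ge\frac14$, we get
\[
\mm\lesssim\one_{|\xi_1|\le1}\,|\xi_1|^{-1/4}L_j^{-\alpha},
\]
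and Lemma \ref{lem:mult}(a) applies.

\textbf{Case III-b.} \emph{$|\xi_1|,|\xi_2|>1$.} We claim that
\[
|\xi_3|(N_1N_2/N_3)^r\lesssim m\bra m^{-r}M^{2r}.
\]
This is clear if $m=|\xi_3|$. Otherwise $m>1$, and the left side is comparable to
$m^{r+1}(M/m)\le m^{r+1}(M/m)^{2r}$. Insert the claim and \eqref{eq:res} into
\eqref{eq:III}. Since $2r-4\theta=1+\theta\le\frac32$,
$0<\frac12-\theta\le\frac14$ and $r\ge\frac32$, we obtain
\[
\mm\,(L_jL_l)^\alpha\lesssim m^{1-\theta}\bra m^{-r}M^{1+\theta}
\le m^{1/2}\bra m^{-5/4}M^{3/2}\lesssim G_k
\]
by \eqref{eq:G}. Lemma \ref{lem:mult}(b) completes the proof.
\end{proof}

\begin{remark}\label{rem:local}
Let $v,w\in X^{s,a}$. Their convolutions $v_\varepsilon,w_\varepsilon$ with a
compactly supported mollifier on $\R^2$ lie in $H^\infty(\R^2)$ and converge in
$X^{s,a}$. So $\px(vw)=\lim\px(v_\varepsilon w_\varepsilon)$ exists in $W^{-a}$
and obeys the same estimate. By construction, it vanishes on any open set where
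$v$ vanishes, and it has its usual meaning on any open set where $v$ and $w$ are
locally square integrable.
\end{remark}

\section{Proof of Theorems \ref{thm:right} and \ref{thm:left}}\label{sec:proof}

Multiplication by $e^{\pm t}$ preserves the classes in the theorems. A function
$u=e^tv$ solves \eqref{eq:IBVP} if and only if
\begin{equation}\label{eq:v}
Pv=-\px(e^tv^2)\ \text{ in }Q_T,\qquad v(0)=u_0,\qquad
\px^jv(t,0)=e^{-t}f_j(t),\quad j<n.
\end{equation}
For an interval $I\subset[0,1]$ and $v,w\in X^{s,b}$, define
\[
B_I(v,w)=S\big(0,-\px((e^t\one_Iv)\,w)\big).
\]
The source term is causal by Remark \ref{rem:local}. Propositions
\ref{prop:linear} and \ref{prop:bilinear} and Lemma \ref{lem:time} give a constant
$C$, independent of $I$, such that
\begin{equation}\label{eq:B}
\norm{S(d,0)}_Z\le C\norm d_{\Hs},\qquad
\norm{B_I(v,w)}_Z\le C|I|^{b-a}\norm v_{X^{s,b}}\norm w_{X^{s,b}}.
\end{equation}

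\subsection*{Existence and analyticity}
Choose $T\in(0,1]$ with $8C^2RT^{b-a}\le1$, and write $B=B_{(0,T)}$. As in
\cite{BT}, we solve
\begin{equation}\label{eq:fixed}
v=S(d,0)+B(v,v)
\end{equation}
by a power series. Put $v_1=S(d,0)$ and $v_k=\sum_{l=1}^{k-1}B(v_l,v_{k-l})$ for
$k\ge2$. Each $v_k$ is a continuous homogeneous polynomial of degree $k$ in $d$.
When fully expanded it has at most $4^{k-1}$ terms, their number being a Catalan
number. For $\norm d_{\Hs}<R$, \eqref{eq:B} therefore gives
\[
\norm{v_k}_Z\le(4CT^{b-a})^{k-1}(CR)^k\le2^{1-k}CR .
\]
Hence $v=\sum_kv_k$ converges in $Z$, uniformly on the ball. It is analytic in $d$
and solves \eqref{eq:fixed}. As an element of $Z$, it is locally square integrable
in $Q_T$. Proposition \ref{prop:linear} and Remark \ref{rem:local} then show that
it solves \eqref{eq:v}. This proves (a) and (c).

\subsection*{Uniqueness}
Let $v^{(1)},v^{(2)}\in X^{s,b}(Q_T)$, with any $T\le1$, be solutions of
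\eqref{eq:v} in the class \eqref{eq:class}. Put $z=v^{(1)}-v^{(2)}$, and fix an
extension $w\in X^{s,b}$ of $v^{(1)}+v^{(2)}$. Choose $\delta>0$ with
$C\delta^{b-a}\norm w_{X^{s,b}}\le\frac12$.

Suppose that $z=0$ on $Q_{t_0}$ for some $t_0\in[0,T)$; for $t_0=0$ this is no
assumption. Let $t_1=\min(t_0+\delta,T)$ and $I=(t_0,t_1)$, and let
$\underline z\in X^{s,b}$ be any extension of $z|_{Q_{t_1}}$. On $Q_{t_1}$ we have
$\one_I\underline z=z$. By Remark \ref{rem:local}, both $z$ and
$B_I(\underline z,w)$ then solve
\[
Py=-\px(e^tzw)\quad\text{in }Q_{t_1},
\]
with zero initial and boundary data. They coincide on $Q_{t_1}$ by Lemma
\ref{lem:unique}. So \eqref{eq:B} gives
\[
\norm z_{X^{s,b}(Q_{t_1})}\le\tfrac12\norm{\underline z}_{X^{s,b}}.
\]
Taking the infimum over $\underline z$, we conclude that $z=0$ on $Q_{t_1}$. After
finitely many steps, $z=0$ on $Q_T$. This proves (b), and with it both theorems.
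\qed

\end{document}
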